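# The remaining base sizes of primitive actions of simple algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burness, Guralnick and Saxl computed three base measures for the primitive actions of simple algebraic groups, apart from a list of cases where they obtained only bounds. We determine all three measures, in every characteristic, in all the cases that remained open. We also correct several entries of their tables. No computer calculation is used.

## 1. Introduction

Let $G$ be a simple algebraic group over an algebraically closed field $K$ of characteristic $p\ge0$. Let $H$ be a proper closed subgroup and put $\Omega=G/H$. The centre of $G$ is always ignored. Following [BGS], define:

- $b^0$, the least $m$ such that some point of $\Omega^m$ has finite stabilizer;
- $b$, the least $m$ such that some point of $\Omega^m$ has trivial stabilizer (is a *base*);
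- $b^1$, the least $m$ such that a generic point of $\Omega^m$ is a base.

"Generic" means "in a suitable dense open set". Maximal parabolic subgroups $P_i$ are numbered as in Bourbaki.

**Previous results.** The main theorems of Burness, Guralnick and Saxl [BGS, Theorems 4–7] list these numbers for all maximal subgroups $H$ of positive dimension, except in certain cases where only bounds are given. Burness and Guralnick [BG] later settled one of these: for $(G_2,A_1\tilde A_1)$ with $p=2$, one has $(b^0,b,b^1)=(2,2,3)$. The other cases are exactly those in the table below, and I know of no later determination of them. For $p=2$ in rows 2–6 (excluding $E_6$), and for $G_2$ with $p=3$, the value of $b^0$ was found by computer in [BGS].

**Theorem A.** *The base measures are as in the last column.*

| | Action | Stated in [BGS] | $(b^0,b,b^1)$ |
|---|---|---|---|
| 1 | $\mathrm{SL}_n$ on $d$-spaces, $d<n/2$, $d\nmid n$ | from $k+1$ to $k+2+\delta_{3,k}$, where $k=\lceil n/d\rceil$ | all equal $\left\lceil\frac{n^2-1}{d(n-d)}\right\rceil$ |
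| 2 | $\mathrm{SO}_{10}$ on a family of totally singular 5-spaces | 5 or 6 | $(5,5,5)$ |
| 3 | $(G_2,P_1)$, $(F_4,P_2)$, $(F_4,P_3)$, $(E_6,P_4)$ | 3 or 4 | $(3,3,3)$ |
| 4 | $(G_2,P_2)$ | 3 or 4 | $(3,3,4)$ if $p\ne3$; $(3,3,3)$ if $p=3$ |
| 5 | $(F_4,P_1)$ | 4 or 5 | $(4,4,5)$ if $p\ne2$; $(4,4,4)$ if $p=2$ |
| 6 | $(F_4,P_4)$ | 4 or 5 | $(4,4,4)$ |
| 7 | $\mathrm{SO}_{4l}$, $H$ of type $O_{2l}\wr S_2$, $l\ge2$, $p=2$ | $b^0=2$, $b^1=3$ | $(2,2,3)$ |
| 8 | $(E_7,A_7.2)$, $p=2$ | $b^0=2$, $b^1\le3$ | $(2,2,3)$ |
| 9 | $(E_6,A_1A_5)$, $p=2$ | $b^0=2$, $b^1\le3$ | $(3,3,3)$ |

*Where $b<b^1$, the stabilizer of a generic $b$-tuple is elementary abelian. Its order is $3$, $4$, $2^{l+1}$ and $16$ in rows 4, 5, 7 and 8 respectively.*

Row 9 contradicts the value of $b^0$ in [BGS]. The next theorem corrects further entries.

**Theorem B.**

*(i) For $(E_8,D_8)$ with $p=2$ we have $(b^0,b,b^1)=(2,2,3)$. The generic two-point stabilizer is elementary abelian of order 16.*

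*(ii) Let $G=\mathrm{Sp}_n$ or $\mathrm{SO}_n$, with $p\neq2$ if $n$ is odd, act on totally singular $d$-spaces, where $2\le d<n/2$. Put*
$$m=\max\{4,\lceil n/d\rceil\}\ \text{ for }\mathrm{Sp}_n,\qquad m=\max\{4,\lceil (n-1)/d\rceil\}\ \text{ for }\mathrm{SO}_n .$$
*Then $b^0=b=m$. Also $b^1=m$, unless $n=md+1$ is odd, in which case $b^1=m+1$.*

In (i), [BGS] states $b^1=2$. The argument there asserts $\dim x^H<\frac12\dim x^G$ for all involutions $x\in H$, but an involution inverting a maximal torus gives dimensions $64$ and $128$.

In (ii), [BGS] states $b=3$ for $\mathrm{Sp}_n$ with $n\le3d$ and $d\ge3$, and for $\mathrm{SO}_n$ with $n\in\{3d,3d+1\}$. As a quick check, $\mathrm{Sp}_{10}$ with $d=4$ has $3\dim\Omega=54<55=\dim G$. The lower bound 4 agrees with Popov's results on open orbits in characteristic zero [P].

Theorems A and B do not depend on the tables in [BGS]. I have not re-proved the other entries of those tables. Taking them together with [BG] and the theorems above, we obtain the following for primitive actions with $\dim H>0$.

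- All three measures are known in every case.
- The equality $b^0=b$ always holds (compare [BGS, Remark 2.6]).
- The classification of the actions with $b>2$, given for $p\ne2$ in [BGS, Theorem 3], holds in every characteristic.

## 2. A criterion for parabolic actions

By [BGS, Proposition 2.5],
$$\dim G/\dim\Omega\le b^0\le b\le b^1\le b^0+1.\tag{1}$$
The first inequality gives the required lower bound for $b^0$ in rows 1–6.

We use two standard principles. First, stabilizer dimension is upper semicontinuous, so $b^0>m$ if a generic $m$-tuple has infinite stabilizer. Second, if the $G$-translates of an irreducible family of tuples are dense in $\Omega^m$, then generic stabilizers can be computed on generic members of that family.

Take $G$ adjoint, with maximal torus $T$. Let $P=QL$ be a parabolic subgroup with unipotent radical $Q$ and Levi factor $L\supseteq T$. We use Lusztig's inequality [Lu, Proposition 1.2(a)], valid in all characteristics: for $x\in G$ and $y\in L$,
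$$\dim(x^G\cap yQ)\le\tfrac12(\dim x^G-\dim y^L).\tag{2}$$
For $y\in L$, let $\rho(y)$ be the rank of $\mathrm{Ad}(y)-1$ on $\mathrm{Lie}\,Q$. The following is a parabolic counterpart of the fixed point count in [BGS, §2].

**Lemma 1.** *Let $m\ge3$. If $(m-2)\rho(y)>\dim y^L$ for all $1\ne y\in L$, then $b^1\le m$ for $\Omega=G/P$.*

*Proof.* Define $\rho^-$ in the same way for the opposite radical. Applying the Chevalley involution shows that $\rho^-$ also satisfies the hypothesis. The $C_G(y)$-orbit of the base point of $G/L$ is fixed pointwise by $y$. Taking tangent spaces gives $\dim y^G-\dim y^L\ge\rho(y)+\rho^-(y)$. Hence
$$m\dim y^L<(m-2)\dim y^G\qquad(1\neq y\in L).$$

Let $1\ne x\in G$. Its fixed locus $\Omega^x$ has codimension $\dim x^G-\dim(x^G\cap P)$. The image of $x^G\cap P$ in $L$ is a finite union of $L$-classes. So by (2) this codimension is at least $\frac12(\dim x^G-\dim y^L)$ for some $y$ in the image.

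Contracting $Q$ by a central cocharacter of $L$ shows that $y\in\overline{x^G}$. Thus $m\dim y^L<(m-2)\dim x^G$, and this also holds if $y=1$. It follows that $m\operatorname{codim}\Omega^x>\dim x^G$. So the $m$-tuples fixed by some conjugate of $x$ are not dense in $\Omega^m$.

A nontrivial stabilizer contains a nontrivial unipotent or semisimple element. There are finitely many unipotent classes. For $t\in T$, the Bruhat decomposition shows that $\Omega^t$ depends only on the set of roots trivial on $t$. So only finitely many $x$ need be considered. ∎

For a linear map $a$, put $\nu(a)=\min_{\lambda\in K}\operatorname{rank}(a-\lambda)$. Then $\nu(a)$ is at least the sum of the values of $\nu$ on the factors of any invariant filtration. Triangularizing a second map $a'$, acting on a space $E$, gives
$$\nu(a\otimes a')\ge\nu(a)\dim E\qquad(a'\text{ invertible}).\tag{3}$$
Note also that a non-scalar map has an invariant plane on which it is non-scalar.

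## 3. Linear groups: row 1

This case is close to the theory of Schur roots of the subspace quiver. The induction below is the reflection, or castling, argument of Kac [K]; see also [CHZ].

Put $\chi(n,d)=n^2-md(n-d)$. For $m=4$ this equals $(n-2d)^2$. So row 1 follows from (1) and the next proposition.

**Proposition 2.** *Let $0<d<n$ and $\chi=\chi(n,d)\le1$, with $(m,\chi)\ne(4,0)$. Then $m$ generic $d$-spaces in $K^n$ are stabilized only by scalars.*

*Proof.* Use induction on $n$. By duality assume $d\le e:=n-d$. If $d=1$, then $m\ge n+1$ and the tuple contains a projective frame. So let $d\ge2$.

Suppose first that $md\ge2n$. Then $m\ge5$, since $m=4$ would force $\chi=0$. Hence
$$(m-2)de\ge2e^2,\qquad (m-2)de>2d^2.$$
Let $y\in L$ be represented by $(y_1,y_2)\in\mathrm{GL}_d\times\mathrm{GL}_e$. Let $d\,u_{\lambda,j}$ be the number of Jordan blocks of $y_1$ with eigenvalue $\lambda$ and size at least $j$. Define $e\,v_{\lambda,j}$ likewise for $y_2$. Then $u$ and $v$ are probability vectors. The usual formula for the dimension of a space of intertwiners gives
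$$\dim y^L=d^2(1-|u|^2)+e^2(1-|v|^2),$$
$$\rho(y)=de(1-u\cdot v)=\tfrac{de}{2}\left((1-|u|^2)+(1-|v|^2)+|u-v|^2\right).$$
So $(m-2)\rho(y)\ge\dim y^L$. Equality forces $u=v$ and $|u|=1$, which means that $y_1$ and $y_2$ are the same scalar. Thus Lemma 1 applies.

Now suppose that $n':=md-n<n$. Since $\chi\le1$ and $d\ge2$, we have $md\ge(n^2-1)/(n-d)>n+d$, so $n'>d$. Also $\chi(n',d)=md^2-nn'=\chi(n,d)$.

Let $\Gamma=(\mathrm{GL}_d)^m$ act on $E=(K^d)^m$. A generic $m$-tuple of $d$-spaces consists of the images of the summands under a generic surjection $E\to K^n$. Its stabilizer in $\mathrm{GL}_n$ is isomorphic to the stabilizer in $\Gamma$ of the kernel, with scalars corresponding to scalars.

So the assertion for $(n,d)$ says that a generic $n'$-space in $E$ has scalar stabilizer in $\Gamma$. The assertion for $(n',d)$ says the same of a generic $n$-space. These are equivalent by taking annihilators, and induction completes the proof. ∎

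## 4. Totally singular subspaces

Let $V$ be the natural module, with bilinear form $(\,,)$. In the orthogonal case $\mathsf q$ is the quadratic form, and $\mathrm{SO}_n$ is the identity component of $O_n$.

### 4.1. Row 2

Consider the following open conditions on $(U_1,\dots,U_5)\in\Omega^5$:

- each $U_i\cap U_j$ with $i\neq j$ is a line $\langle v_{ij}\rangle$;
- the ten vectors $v_{ij}$ form a basis of $V$;
- $(v_{ij},v_{kl})\ne0$ whenever $\{i,j\}\cap\{k,l\}=\emptyset$.

If they hold, an element of the stabilizer multiplies $v_{ij}$ by a scalar $t_{ij}$, and $t_{ij}t_{kl}=1$ for disjoint pairs. The disjointness graph is the Petersen graph, which is connected and not bipartite. So the element is $\pm1$. It remains to show that the conditions can be met.

Take a basis $v_{ij}$ indexed by unordered pairs. Put $\mathsf q=\sum g_{ij,kl}\,x_{ij}x_{kl}$, summed over the edges of the Petersen graph, with generic coefficients. The associated bilinear form is nondegenerate in every characteristic, as one sees by specializing to a perfect matching.

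The 4-space $\langle v_{ij}:j\ne i\rangle$ is totally singular, so it lies in a unique $U_i\in\Omega$. For $i\ne j$, the $3\times3$ matrix $\big((v_{ik},v_{jl})\big)_{k,l\notin\{i,j\}}$ has zero diagonal and six independent generic entries. It is therefore invertible, and so $\dim(U_i\cap U_j)\le2$. This dimension is odd, because $U_i$ and $U_j$ lie in the same family. Hence $U_i\cap U_j=\langle v_{ij}\rangle$, as required. ∎

### 4.2. Proof of Theorem B(ii)

Put $\epsilon=1$ in the orthogonal case and $\epsilon=-1$ in the symplectic case. A generic pair $U_1=X$, $U_2=X^*$ gives a decomposition $V=(X\oplus X^*)\perp Y$, where $e=\dim Y=n-2d>0$.

A generic further subspace is a graph $\{x+\alpha x+\phi x:x\in X\}$, with $\alpha:X\to X^*$ and $\phi:X\to Y$. Put $A(x,x')=(x,\alpha x')$. The graph is totally singular precisely when
$$A(x,x)=-\mathsf q(\phi x)\quad(\epsilon=1),\qquad A(x',x)-A(x,x')=(\phi x,\phi x')\quad(\epsilon=-1).$$
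The pairs $(A,\phi)$ form an affine bundle over $\mathrm{Hom}(X,Y)$. An isometry stabilizing $X$ and $X^*$ is a pair $(a,a')\in\mathrm{GL}(X)\times\mathrm{Isom}(Y)$. It stabilizes the graph exactly when $a$ preserves $A$ and $a'\phi=\phi a$.

**Step 1: $b^0\ge4$.** Since $d\ge2$, the function $\operatorname{tr}(A^{-1}A^{\top})$ is a nonconstant $\mathrm{GL}(X)$-invariant on the $d^2$-dimensional space of bilinear forms. So every bilinear form on $X$ has infinite isometry group.

If $e\ge d$, a generic $\phi$ is injective. By Witt's theorem every isometry $a$ of $A$ then extends to a pair $(a,a')$ stabilizing the triple.

If $e<d$, we use
$$3\dim\Omega-\dim G=-\tfrac12(d-e)(d-e+\epsilon).$$
This is negative unless $\epsilon=-1$ and $e=d-1$, when it is zero. In that case $d$ is odd, so every alternating form on $X$ has rank at most $e$, and every $A$ occurs. The invariant above then shows that there is no dense orbit on $\Omega^3$. In all cases the stabilizers of triples are infinite.

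**Step 2: $b^0\ge m$.** Suppose $m>4$. Any $m-1$ of the subspaces lie in a subspace of codimension 1 (symplectic case) or 2 (orthogonal case). The pointwise stabilizer of that subspace is infinite. In the symplectic case it contains a transvection group. In the orthogonal case it contains either $\mathrm{SO}_2$ or a group of Siegel transformations.

**Step 3: four subspaces.** Let $U_i$, for $i\ge3$, correspond to $(A_i,\phi_i)$. Put $B(x,x')=(\phi_3x,\phi_4x')$. Consider the open condition

$(*)$ $A_3$ is invertible, and only scalars commute with both $N=A_3^{-1}A_4$ and $R=A_3^{-1}B$.

If $(a,a')$ stabilizes all the $U_i$, then $a$ preserves $A_3$, $A_4$ and $B$, so it commutes with $N$ and $R$. Under $(*)$ we get $a=\pm1$. The isometry then acts as this same scalar on $\sum U_i$.

We show that $(*)$ can be met. Choose $y,y'\in Y$ with $(y,y')\ne0$, and with $\mathsf q(y)=\mathsf q(y')=-1$ in the orthogonal case. (In the orthogonal case with $p\ne2$ we may take $y'=y$.) Fix a basis $x_1,\dots,x_d$ of $X$. With $E_{ij}$ the matrix units, put $J_i=E_{i,i+1}-\epsilon E_{i+1,i}$ for $i<d$, and set
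$$A_3=E_{dd}+\sum_{i\text{ odd}}J_i,\qquad A_4=E_{11}+\sum_{i\text{ even}}J_i,\qquad\phi_3=x_d^*\otimes y,\qquad\phi_4=x_1^*\otimes y'.$$
These data define totally singular subspaces, and $A_3$ is invertible. The image of $R$ is spanned by $v=A_3^{-1}x_d$. Up to signs, the vectors $v,Nv,\dots,N^{d-1}v$ are
$$x_d,x_{d-2},\dots,x_1,x_2,x_4,\dots,x_{d-1}\quad(d\text{ odd}),$$
$$x_{d-1},x_{d-3},\dots,x_1,x_2,x_4,\dots,x_{d-2},\ x_d+\epsilon x_{d-1}\quad(d\text{ even}).$$
So $v$ is a cyclic vector for $N$. A matrix commuting with $R$ has $v$ as an eigenvector. If it also commutes with $N$, it is therefore scalar.

**Step 4: conclusion.** We have $\sum U_i=X\oplus X^*\oplus\sum\phi_i(X)$. If $n\le md$, then $m$ generic subspaces span $V$, so $b^1\le m$.

Otherwise $G=\mathrm{SO}_n$ and $n=md+1$. Now $m$ generic subspaces span $w^\perp$ for a nonsingular vector $w$. Their stabilizer in $O_n$ is $\{\pm1,\pm r_w\}$, where $r_w$ is the reflection in $w$. If $n$ is even, then $\pm r_w\notin G$, so $b^1=m$. If $n$ is odd, then $-r_w\in G$, so $b^0=m$ and $b^1=m+1$.

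In the last case, fix a singular vector $0\ne w\in Y$. Consider the irreducible family of $m$-tuples with all $\phi_i(X)\subseteq w^\perp$. It contains the example in Step 3, if we take $y=y'\in w^\perp$. So a generic member satisfies $(*)$ and spans $w^\perp$. An isometry trivial on $w^\perp$ has the form $x\mapsto x+c(x,w)w$, and it preserves $\mathsf q$ only if $c=0$. Hence $b=m$. ∎

## 5. Parabolic actions of exceptional groups: rows 3–6

The *level* of a root of $Q$, for $P=P_i$, is its coefficient of $\alpha_i$. As an $L$-module, $\mathrm{Lie}\,Q$ is the direct sum of its levels, and $Z(L)$ acts on each by scalars. The modules below are read off from the roots, as in [ABS].

For $F_4$ with $p=2$, the special isogeny is bijective and interchanges $P_1$ with $P_4$ and $P_2$ with $P_3$. It preserves all three base measures.

### 5.1. $(F_4,P_3)$, $(F_4,P_2)$ and $(E_6,P_4)$

We apply Lemma 1 with $m=3$. By the special isogeny we may assume $p\ne2$ for $(F_4,P_2)$. Let $V_j$ be the natural $\mathrm{SL}_j$-module. Up to dualizing tensor factors, the levels are as follows, where $E$ is a 3-dimensional $\mathrm{SL}_2$-module.

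| Case | Type of $L'$ | Levels $1,2,\dots$ |
|---|---|---|
| $(F_4,P_3)$ | $A_2A_1$ | $V_3\otimes V_2,\ \ V_3\otimes E,\ \ V_2,\ \ V_3$ |
| $(F_4,P_2)$ | $A_2A_1$ | $S^2V_3\otimes V_2,\ \ S^2V_3,\ \ V_2$ |
| $(E_6,P_4)$ | $A_2A_2A_1$ | $V_3\otimes V_3'\otimes V_2,\ \ V_3\otimes V_3',\ \ V_2$ |

Let $1\ne y\in L$. Let $t\in\{0,1\}$ be the value of $\nu$ on its $\mathrm{SL}_2$-component. Let $s\in\{0,1,2\}$ be the largest value of $\nu$ on an $\mathrm{SL}_3$-component.

If $s=t=0$, then $y$ is central in $L$ and acts nontrivially on level 1, since $G$ is adjoint. So assume $(s,t)\ne(0,0)$. The classes of $\mathrm{SL}_3$ with $\nu=0,1,2$ have dimensions $0,4,6$, and the $\mathrm{SL}_2$-class has dimension $2t$.

For $(F_4,P_2)$ we need the bound $\nu(S^2a)\ge\nu(a)+1$ for non-scalar $a\in\mathrm{SL}_3$. Take an invariant plane $\Pi$ on which $a$ is non-scalar. The sections $S^2\Pi$ and $\Pi\otimes(V_3/\Pi)$ give $\nu(S^2a)\ge2$. If $\nu(a)=2$, then by (3) the eigenspaces of $a\otimes a$ have dimension at most 3. Since $p\neq2$, the same holds for $S^2a$, so $\nu(S^2a)\ge3$.

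Now (3) gives the following inequalities. In each, the left side is a lower bound for $\rho(y)$ and the right side is an upper bound for $\dim y^L$.

| $(s,t)$ | $(0,1)$ | $(1,0)$ | $(1,1)$ | $s=2$ |
|---|---|---|---|---|
| $(F_4,P_3)$ | $4>2$ | $6>4$ | $8>6$ | $12>8$ |
| $(F_4,P_2)$ | $7>2$ | $6>4$ | $9>6$ | $9>8$ |
| $(E_6,P_4)$ | $10>2$ | $9>8$ | $13>10$ | $18>14$ |

So $b^1\le3$ in all three cases. ∎

### 5.2. $(G_2,P_1)$ and $(F_4,P_4)$

In $G_2$ and $F_4$ every parabolic subgroup is conjugate to its opposite. So a generic pair of points has stabilizer conjugate to $L$, and $\Omega$ has a dense open subset that is $L$-isomorphic to $Q$ under conjugation. It therefore suffices to study $L$ acting on $Q^{m-2}$, as in [P] and [BGS, §5.1].

**$(G_2,P_1)$.** Let $\alpha$ and $\beta$ be the short and long simple roots. The group $L$ is transitive on the nonzero vectors of level 1, whose roots are $\alpha$ and $\alpha+\beta$. So a generic element of $Q$ is $L$-conjugate to
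$$u=x_{\alpha+\beta}(c_1)\,x_{2\alpha+\beta}(c_2)\,x_{3\alpha+\beta}(c_3)\,x_{3\alpha+2\beta}(c_4),\qquad c_1c_2c_3\ne0.$$
An element of $C_L(u)$ fixes the highest weight vector of level 1, so it has the form $t\,x_\beta(c)$ with $t\in T$. Conjugation by $x_\beta(c)$ only replaces $c_4$ by $c_4\pm cc_3$. Hence $\alpha+\beta$ and $2\alpha+\beta$ are trivial on $t$. So $t=1$, and then $c=0$. Thus $b^1\le3$.

**$(F_4,P_4)$, $p\ne2$.** Here $L'=\mathrm{Spin}_7$. Level 1 is the spin module $V_8$, on which $L$ acts faithfully as $K^*\cdot\mathrm{Spin}_7$. Level 2 is the orthogonal module $V_7$, a central subgroup of $Q$.

Take $z\in Z(L)$ with $\alpha_4(z)=-1$. Each coset of $V_7$ in $Q$ contains a unique element inverted by $z$. Hence $Q\cong V_8\times V_7$ as an $L$-variety.

An element of $L$ fixing a nonsingular spinor has similitude factor 1, so it lies in $\mathrm{Spin}_7$. The standard chain of vector stabilizers $\mathrm{Spin}_7>G_2>\mathrm{SL}_3$ shows that two generic spinors have stabilizer $\mathrm{SL}_3$. This group acts on $V_7$ as $V_3\oplus V_3^*\oplus K$. An element of $\mathrm{SL}_3$ fixing generic $v_1,v_2\in V_3$ and $f_1,f_2\in V_3^*$ preserves the decomposition $V_3=\langle v_1,v_2\rangle\oplus(\ker f_1\cap\ker f_2)$, and so is trivial. Thus $b^1\le4$.

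The case $p=2$ follows from row 5, proved next, by the special isogeny. ∎

### 5.3. $(G_2,P_2)$ and $(F_4,P_1)$

Here $\Omega$ is the variety of long root subgroups, of dimension 5 or 15. Let $A\cong\mathrm{SL}_3$ be a subsystem subgroup generated by long root subgroups, and put $M=C_G(A)$. In $G_2$ we have $M=Z(A)$. In $F_4$ we may choose $A$ so that $M=\langle U_{\pm\alpha_3},U_{\pm\alpha_4}\rangle\cong\mathrm{SL}_3$.

The next lemma rests on the fact that three generic long root elements generate $\mathfrak{sl}_3$ (compare [CSUW]).

**Lemma 3.** *The stabilizer of a generic triple is conjugate to $M$.*

*Proof.* Let $\mathcal Y\subset\Omega$ be the 3-dimensional variety of root subgroups of $A$. The Lie algebras of a triple in $\mathcal Y^3$ are spanned by nilpotent rank one matrices $e_1,e_2,e_3$. For a generic triple:

- the $e_i$ generate $\mathfrak{sl}_3$;
- $\operatorname{tr}([e_1,e_2]e_3)\ne0$;
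- $\operatorname{tr}(e_ie_j)\ne0$ for $i\ne j$.

Indeed each condition is open and non-empty; for the first two use $E_{12},E_{23},E_{31}$. In particular, such a triple of subgroups generates $A$.

An element $g$ of its stabilizer therefore induces an automorphism of the algebraic group $A$, whose differential preserves the trace form. Write $ge_i=t_ie_i$. Then $t_it_j=1$ for $i\neq j$ and $t_1t_2t_3=1$, so all $t_i=1$. Hence $g$ centralizes $\mathfrak{sl}_3$, and so centralizes $A$. The stabilizer is thus $M$.

Finally, consider the fibre of the action map $G\times\mathcal Y^3\to\Omega^3$ over this triple. Since the triple generates $A$, the fibre is isomorphic to $N_G(A)$, which has dimension $8+\dim M$. So the image has dimension at least $\dim G+1-\dim M=3\dim\Omega$, and is dense. ∎

**Row 4.** If $p=3$, then $M=1$ and we are done. Otherwise $|M|=3$, so $b^0=3$ and $b^1=4$ by (1).

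For $p\ne3$, level 1 is the irreducible $\mathrm{SL}_2$-module of binary cubics in variables $\xi,\eta$. The root $\alpha+\beta$ corresponds to the monomial $\xi\eta^2$, whose line has stabilizer $T$ in $L$. So the centralizer in $L$ of
$$x_{\alpha+\beta}(1)\,x_{3\alpha+2\beta}(1)$$
lies in $T$. It is trivial, because these two roots form a basis of the root lattice. Hence $b=3$.

**Row 5.** By Lemma 3 it suffices to study $M<L$ acting on the open cell $Q$.

Group the roots of $Q$ by their coefficients of $(\alpha_1,\alpha_2)$. The possibilities are $(1,0),(1,1),(1,2),(1,3),(2,3)$, and they occur $1,6,6,1,1$ times. By the commutator formula, each set of roots gives a vector subgroup on which $M$ acts linearly. As an $M$-variety, $Q$ is the product of these five subgroups.

The highest weights of the two 6-dimensional modules are twice the two fundamental weights of $M$. Each module is generated by its highest weight vector in every characteristic. Indeed, its three long roots are conjugate under the Weyl group of $M$. Each of its short roots is obtained from a long one by adding a root of $M$, with structure constant $\pm1$.

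So these are the Weyl modules, namely the spaces of symmetric $3\times3$ matrices with actions
$$X\mapsto gXg^{\top},\qquad Y\mapsto g^{-\top}Yg^{-1}.$$

Suppose that $X$ is invertible and that $N=XY$ has a cyclic vector. An element $g$ fixing $(X,Y)$ commutes with $N$, so $g\in K[N]$. Since $NX=XN^{\top}$, every $g\in K[N]$ satisfies $gXg^{\top}=g^2X$. Hence
$$\mathrm{Stab}_M(X,Y)=\{g\in K[N]:g^2=1,\ \det g=1\}.\tag{4}$$
Generically $N$ has distinct eigenvalues. Then (4) is trivial if $p=2$, and is a Klein four-group if $p\ne2$. With (1), this gives $b^0$ and $b^1$.

For $p\ne2$, take $X=E_{13}+E_{22}+E_{31}$ and $Y=E_{23}+E_{32}$. Then $N=E_{12}+E_{23}$ is regular nilpotent. The ring $K[N]$ is local, so $g^2=1$ forces $g=\pm1$, and (4) is trivial. Hence $b=4$. ∎

## 6. Characteristic two: rows 7–9 and Theorem B(i)

For $p\ne2$ these subgroups are centralizers of involutions, and [BGS] studies products of two involutions. For $p=2$ we realize $H$ as the centralizer of an element $h$ of the Lie algebra, and study the restricted square $(h+h')^{[2]}$ for conjugates $h'$ of $h$. Generic stabilizers for the related linear actions are computed in [GL]; we do not use those results.

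### 6.1. A family of pairs

Let $p=2$. Let $G$ be adjoint and simply laced, with rank $r$, root system $\Phi$, Weyl group $W$ and Chevalley root vectors $e_\gamma$. Then $\mathrm{Lie}\,T=\mathrm{Hom}(\mathbb Z\Phi,K)$, and $h_\gamma=[e_\gamma,e_{-\gamma}]$ is the map $\lambda\mapsto\langle\lambda,\gamma\rangle\bmod2$. If $g\in N_G(T)$ induces $w\in W$, then for each root $\gamma$,
$$g\,e_{\pm\gamma}=t^{\pm1}e_{\pm w\gamma}\quad\text{for some }t\in K^*.\tag{5}$$

Fix $h\in\mathrm{Hom}(\mathbb Z\Phi,\mathbb F_2)\subset\mathrm{Lie}\,T$ and put $H=C_G(h)$. Call a root $\gamma$ *even* or *odd* according as $h(\gamma)=0$ or $1$. Since $\mathrm{Lie}\,H$ centralizes $h$, the group $H^0$ is generated by $T$ and the even root subgroups. An element of $W$ preserving the set of even roots fixes $h$, so $H=N_G(H^0)$. We identify the points of $\Omega$ with the conjugates of $h$.

Suppose that $\beta_1,\dots,\beta_k$ are mutually orthogonal odd roots, and that no root is orthogonal to all of them. Put $h_i=h_{\beta_i}$, and let $\Sigma$ be the $\mathbb F_2$-span of the $h_i$. Define the binary code
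$$\mathcal C=\Big\{I\subseteq\{1,\dots,k\}:\sum_{i\in I}h_i=0\Big\}.$$

The groups $\langle U_{\pm\beta_i}\rangle$ commute with each other. For $c\in K^k$ put
$$\omega(c)=\prod_i x_{-\beta_i}(c_i)\,x_{\beta_i}(1)\cdot h\in\Omega,\qquad \mu_i(c)=c_i+c_i^2.$$
We have $x_{\pm\beta_i}(t)h=h+te_{\pm\beta_i}$ and $x_{-\beta_i}(t)e_{\beta_i}=e_{\beta_i}+th_i+t^2e_{-\beta_i}$. Hence $\omega(c)=h+z(c)$, where
$$z(c)=\sum_i\big(e_{\beta_i}+c_ih_i+\mu_i(c)\,e_{-\beta_i}\big).$$
The summands commute, and $\begin{pmatrix}t&1\\t+t^2&t\end{pmatrix}^2=tI$ in characteristic 2. Therefore
$$z(c)^{[2]}=s(c):=\sum_ic_ih_i\in\mathrm{Lie}\,T.\tag{6}$$

Let $S(c)$ be the stabilizer of the pair $(h,\omega(c))$. Call $c$ *admissible* if its nonzero coordinates are linearly independent over $\mathbb F_2$ and the corresponding $h_i$ span $\Sigma$. A generic $c$ is admissible.

**Lemma 4.** *Let $c$ be admissible. Suppose $g\in H$ maps $\omega(c')$ to $\omega(c)$ for some $c'\in K^k$. Then:*

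*(a) $g\in N_G(T)$, and its image $w\in W$ permutes the pairs $\pm\beta_i$;*

*(b) if $w\beta_i=\pm\beta_j$, then $\mu_i(c')=\mu_j(c)$;*

*(c) if $c'=c$, then $w$ fixes $\Sigma$ pointwise.*

*Moreover $\dim S(c)=r-k$, and $S(c)\cap T=1$ if $k=r$.*

*Proof.* Suppose a root $\gamma$ vanishes on $s(c)$. By admissibility, every $\langle\gamma,\beta_i\rangle$ is even. These integers are not all zero, so $\gamma=\pm\beta_i$ for some $i$, and $\gamma$ is odd. Thus no root vanishes on both $h$ and $s(c)$. So the common centralizer of $h$ and $s(c)$ has identity component $T$.

The element $g$ fixes $h$ and maps $z(c')$ to $z(c)$. By (6) it maps $s(c')$ to $s(c)$. So $gTg^{-1}$ centralizes $h$ and $s(c)$, and hence equals $T$.

Comparing the root components of $z(c')$ and $z(c)$, using (5), gives (a) and (b). If $c'=c$, then $\sum c_i(wh_i-h_i)=0$, and admissibility gives (c).

Finally, $S(c)\cap T=\bigcap\ker\beta_i$, which has dimension $r-k$. If $k=r$, then $2\gamma=\sum\langle\gamma,\beta_i\rangle\beta_i$ for every root $\gamma$. Since $p=2$, the intersection is trivial. ∎

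**Lemma 5.** *Suppose $\dim\Omega=\dim H+2k-r$. Then a generic pair in $\Omega^2$ is conjugate to $(h,\omega(c))$ with $c$ generic. If also $k=r$, its stabilizer is isomorphic to $\mathcal C$.*

*Proof.* Consider the map $H^0\times K^k\to\Omega$ given by $(g,c')\mapsto g\,\omega(c')$. By Lemma 4(b), only finitely many $c'$ occur in the fibre over $\omega(c)$ when $c$ is admissible. So this fibre has dimension $r-k$, and the map is dominant.

Now let $k=r$, and take $c$ admissible with the $\mu_i=\mu_i(c)$ distinct and nonzero. By Lemma 4, $S(c)$ embeds in $W$, and its elements preserve each pair $\pm\beta_i$. So each element induces a product $w_I$ of the reflections in $\beta_i$, for $i$ in some set $I$. Since $w_Ih=h+\sum_{i\in I}h_i$, we have $I\in\mathcal C$.

Conversely, let $I\in\mathcal C$. Then $w_I$ fixes $h$ and every $h_i$. The $\beta_i$ are independent characters of $T$. So $w_I$ has a lift $g$ that fixes $e_{\beta_i}$ for $i\notin I$ and maps $e_{\beta_i}$ to $\mu_ie_{-\beta_i}$ for $i\in I$. By (5), $g$ fixes $z(c)$, so $g\in S(c)$. ∎

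**Lemma 6.** *Let $k=r$. Let $\{h_i:i\in\mathcal B\}$ be a basis of $\Sigma$, and let $c$ be admissible with support $\mathcal B$. If $S(c)$ preserves each pair $\pm\beta_i$, then $S(c)=1$.*

*Proof.* As above, an element of $S(c)$ induces some $w_I$ with $I\in\mathcal C$. For $i\notin\mathcal B$, the vector $z(c)$ involves $e_{\beta_i}$ but not $e_{-\beta_i}$, so $i\notin I$. Thus $I\subseteq\mathcal B$, and linear independence gives $I=\emptyset$. So the element lies in $S(c)\cap T=1$. ∎

### 6.2. $E_8$ and $E_7$

Index an orthonormal basis $\varepsilon_x$ of $\mathbb R^8$ by $x\in\mathbb F_2^3$. The roots of $E_8$ are the roots $\pm\varepsilon_x\pm\varepsilon_y$ of $D_8$, together with the vectors $\frac12\sum\pm\varepsilon_x$ having an even number of minus signs. Let $h$ be the homomorphism whose kernel is the $D_8$ lattice. The eight roots
$$\beta_a=\tfrac12\sum_x(-1)^{a\cdot x}\varepsilon_x\qquad(a\in\mathbb F_2^3)$$
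are odd and mutually orthogonal.

For $E_7$, take the roots orthogonal to $\beta_0$, the restriction of $h$, and the seven $\beta_a$ with $a\ne0$. The even roots are then the roots $\varepsilon_x-\varepsilon_y$ of $A_7$.

So $H=D_8$ or $A_7.2$, and $k=r$. Lemma 5 applies, since $128=120+8$ and $70=63+7$. In both cases $\mathbb Z\Phi$ is generated by the even roots and the $\beta_a$. We have
$$h_a(\beta_{a'})=0,\qquad h_a(\varepsilon_x-\varepsilon_y)=a\cdot(x+y),$$
and for $E_8$ also $h_a(\varepsilon_x+\varepsilon_y)=1+a\cdot(x+y)$.

Hence for $E_7$ the code $\mathcal C$ consists of the sets $I\subseteq\mathbb F_2^3\setminus\{0\}$ with sum zero. For $E_8$ it consists of the sets $I\subseteq\mathbb F_2^3$ of even size with sum zero. These are the Hamming code and the extended Hamming code, both of order 16. So $b^0=2$ and $b^1=3$.

The same formulas show that the $h_a$ are distinct. By Lemma 4(a) and (c), $S(c)$ preserves each pair $\pm\beta_a$ for every admissible $c$. Lemma 6 now gives $b=2$. This proves row 8 and Theorem B(i). ∎

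### 6.3. $D_{2l}$

Let $\Phi=\{\pm\varepsilon_i\pm\varepsilon_j\}\subset\mathbb Z^{2l}$, and let $h(\lambda)=\lambda_1+\lambda_3+\dots+\lambda_{2l-1}\bmod2$. Then $H^0=D_lD_l$, and its normalizer $H$ is the subgroup of type $O_{2l}\wr S_2$.

Take the $2l$ odd roots $\beta_i^\pm=\varepsilon_{2i-1}\pm\varepsilon_{2i}$. Lemma 5 applies, since $4l^2=2l(2l-1)+2l$. Both $\beta_i^+$ and $\beta_i^-$ give the functional $\lambda_{2i-1}+\lambda_{2i}$. The only relation among these $l$ functionals on $\mathbb Z\Phi$ is that their sum is zero. So $\dim\Sigma=l-1$ and $|\mathcal C|=2^{l+1}$. Thus $b^0=2$ and $b^1=3$.

Let $\mathcal B$ correspond to $\beta_1^+,\dots,\beta_{l-1}^+$. Choose an admissible $c$ with support $\mathcal B$ whose values $\mu_i(c)$, for $i\in\mathcal B$, are distinct and nonzero.

An element of $S(c)$ induces a signed permutation $w$ with an even number of sign changes. By Lemma 4(b), $w\beta_i^+=\pm\beta_i^+$ for $i<l$. So $w$ preserves every plane $\langle\varepsilon_{2i-1},\varepsilon_{2i}\rangle$. It makes an even number of sign changes on each of the first $l-1$ planes, and hence also on the last. Therefore $w$ preserves all the pairs $\pm\beta_i^+$ and $\pm\beta_i^-$. Lemma 6 gives $b=2$, proving row 7. ∎

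### 6.4. $E_6$

In a subsystem $D_4=\{\pm\varepsilon_i\pm\varepsilon_j\}$, take $\theta=\varepsilon_1+\varepsilon_3$ and put $h=h_\theta$. The even roots are $\pm\theta$ and the roots orthogonal to $\theta$, so $H=A_1A_5$.

The four roots $\varepsilon_1\pm\varepsilon_2$ and $\varepsilon_3\pm\varepsilon_4$ are odd and mutually orthogonal. Passing successively to their orthogonal complements in $E_6$ gives $A_5$, $A_3$, $A_1$ and $\emptyset$. So no root is orthogonal to all four.

Since $40=38+8-6$, Lemmas 4 and 5 show that a generic two-point stabilizer $S$ has dimension 2. Hence $b^0\ge3$.

We claim that the fixed locus in $\Omega$ of any $y\ne1$ has codimension at least 12. It suffices to treat $y\in H$ and to bound the rank of $y-1$ on the tangent space
$$\mathrm{Lie}\,G/\mathrm{Lie}\,H\cong V_2\otimes\Lambda^3V_6.$$
Represent $y$ by $(a,a')\in\mathrm{SL}_2\times\mathrm{SL}_6$.

The components are not both scalar. Otherwise $y\in T$ would be trivial on the even roots, which span a sublattice of index 2, and this forces $y=1$.

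If $a$ is non-scalar, the rank is at least 20 by (3). If $a'$ is non-scalar, take an invariant plane $\Pi$ on which it is non-scalar. The section $\Pi\otimes\Lambda^2(V_6/\Pi)$ gives $\nu(\Lambda^3a')\ge6$, so the rank is at least 12. This proves the claim.

Therefore the variety $\{(y,\omega):1\ne y\in S,\ y\omega=\omega\}$ has dimension at most $2+28<40$. So a generic third point has trivial stabilizer in $S$, and $b^1\le3$. This proves row 9, and completes the proofs of Theorems A and B. ∎

## 7. Finite groups

The bases above are explicit, so they also give results over finite fields.

**Corollary 7.**

*(a) For every prime power $q$, the group $G_2(q)$ has base size 3 on the cosets of either maximal parabolic subgroup.*

*(b) For $q$ even, the base size is 2 for $E_7(q)$ on the cosets of $\mathrm L_8(q).2$ when $q\ge8$, and for $E_8(q)$ on the cosets of $\Omega_{16}^+(q)$ when $q\ge16$.*

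*Proof.* The bases for $G_2$ in §§5.2–5.3 can be taken over the prime field. For $P_2$ with $p=3$, apply the graph automorphism to the base for $P_1$. Two points do not suffice, because $|G_2(q)|$ exceeds the square of the degree.

In §6.2, $\dim\Sigma$ is 3 for $E_7$ and 4 for $E_8$. So the vector $c$ in Lemma 6 can be chosen over $\mathbb F_q$ in the stated ranges. Then $h$ and $\omega(c)$ lie in the same $G(q)$-orbit and form a base. ∎
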